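\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\s}{\mathcal{S}^1}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\begin{document}

\title[Diffusive Limit without Boundary Layer]{Diffusive Limit of Neutron Transport
Equation in 2D Convex Domains without Boundary Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Wu proved that steady neutron transport in a 2D convex domain with diffusive
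boundary converges in $L^\infty$ to its diffusive limit at the rate $\e^{1-\delta}$.
Their proof rests on a regularity theory for the Milne problem with geometric
correction. We give a short proof in which no boundary layer is constructed. The
remainder is estimated in $L^2$ with a weight concentrated at an arbitrary point, and one
integration along characteristics turns this into a pointwise bound. The argument gives
the slightly better rate $\e\abs{\ln\e}^{7/2}$ under weaker assumptions on the data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $\Omega\subset\mathbb{R}^2$ be a bounded convex domain with $\p\Omega\in C^2$ and
outward unit normal $\nu$. Velocities $w$ lie on the unit circle $\s$. The out-flow and
in-flow parts of $\Gamma=\p\Omega\times\s$ are
$\Gamma^\pm=\{(x,w)\in\Gamma:\pm w\cdot\nu(x)>0\}$. For a small Knudsen number $\e>0$,
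the steady neutron transport equation with diffusive boundary reads
\begin{equation}\label{transport}
\left\{
\begin{aligned}
\LL[u^\e]:=\e w\cdot\nabla u^\e+u^\e-\bar u^\e&=0&&\text{in }\Omega\times\s,\\
u^\e&=\pp[u^\e]+\e g&&\text{on }\Gamma^-.
\end{aligned}
\right.
\end{equation}
Here $\nabla$ acts on $x$, and
\[
\bar u(x)=\frac1{2\pi}\int_{\s}u(x,w)\ud w,\qquad
\pp[u](x)=\frac12\int_{w\cdot\nu>0}u(x,w)(w\cdot\nu)\ud w .
\]
The datum $g$ enters the limit only through its flux
\[
G(x)=\frac1\pi\int_{w\cdot\nu<0}g(x,w)\abs{w\cdot\nu}\ud w,\qquad x\in\p\Omega .
\]
Conservation of mass forces the compatibility condition
\begin{equation}\label{compatibility}
\int_{\p\Omega}G\ud s=0,
\end{equation}
and the free additive constant in $u^\e$ is fixed by the normalization
\begin{equation}\label{normalization}
\int_\Omega\bar u^\e\ud x=0 .
\end{equation}

\subsection{Main Result}

\begin{theorem}\label{main}
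Let $g\in L^\infty(\Gamma^-)$, and suppose that $G$ is Lipschitz and satisfies
\eqref{compatibility}. For $0<\e\le1$, the problem \eqref{transport},
\eqref{normalization} has exactly one solution $u^\e\in L^\infty(\Omega\times\s)$. Let
$U_0$ solve
\begin{equation}\label{limit}
\Delta U_0=0\ \text{ in }\Omega,\qquad \p_\nu U_0=G\ \text{ on }\p\Omega,\qquad
\int_\Omega U_0\ud x=0 .
\end{equation}
There are $\e_0,C>0$, depending only on $\Omega$, such that for $0<\e\le\e_0$
\begin{equation}\label{rate}
\nm{u^\e-U_0}_{L^\infty(\Omega\times\s)}\le
C\big(\nm{g}_{L^\infty(\Gamma^-)}+\operatorname{Lip}G\big)\,\e\abs{\ln\e}^{7/2}.
\end{equation}
In particular, the error is $O(\e^{1-\delta})$ for every $\delta>0$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{GW}, where $g$ has finite
$C^2(\Gamma^-)$ norm. Indeed, if $O_\theta$ is the rotation by the angle $\theta$, then
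$G(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}g(x,-O_\theta\nu(x))\cos\theta\ud\theta$. Since
$\nu\in C^1$, this is Lipschitz as soon as $g$ has bounded first derivatives.
\end{remark}

\begin{remark}
Theorem 1.1 in the arXiv version of \cite{GW} prints $w\cdot\nu$ in place of
$\abs{w\cdot\nu}$ in the Neumann datum. This is a sign misprint: the function $U_0$
constructed in Section 2.4 of that paper, and used in its Theorem 5.1, is the one in
\eqref{limit}. The sign can be checked on the exact solution $u^\e=x_1-\e w_1$, with the
origin at the centroid of $\Omega$, for which $g=\frac\pi4\nu_1-w_1$ and $G=\nu_1$. This
example also shows that \eqref{rate} is optimal up to the logarithm.
\end{remark}

\subsection{Background and Methods}

The classical approach to the diffusive limit \cite{BLP} matches an interior expansion
with a boundary layer given by the half-space Milne problem. Wu and Guo \cite{WG} showed
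that in a disk this layer is not regular enough for the classical argument, and they
added a geometric correction to it. To reach general convex domains, Guo and Wu \cite{GW}
proved weighted $W^{1,\infty}$ estimates for the corrected Milne problem. They combined
these with an $L^{2m}$--$L^\infty$ remainder estimate based on stochastic cycles and a
double Duhamel formula. The method was extended to three dimensions in \cite{GW3} and to
the unsteady problem in \cite{Wu}. We know of no other proof of the rate $\e^{1-\delta}$
in $L^\infty$ for \eqref{transport}.

Several later papers avoid the geometric correction in related problems. Closest to ours
are the $L^2$ limits, with rate $\e^{1/2}$, of Guo and Wu \cite{GWL2} for in-flow data and
of Ouyang \cite{Ou} for the unsteady equation. Ouyang treats in particular the diffusive
boundary, for data with zero flux at each point, and needs no boundary layer in that case.
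For in-flow data, comparison principles give pointwise limits for radiative transfer in
convex domains \cite{DV} and for neutron transport in convex polygons \cite{OW}. Both of
these papers analyze boundary layers.

We subtract only two terms of the interior expansion and study
\[
R=\e^{-1}\big(u^\e-U_0+\e w\cdot\nabla U_0\big).
\]
This leaves an error $h$ of order one in the boundary condition, which is the error that
the boundary layer of \cite{GW} is built to remove. We keep it. The Neumann condition in
\eqref{limit} says exactly that $h$ has zero flux at every boundary point, so $h$ does not
interact with $\pp[R]$ in the energy identity. An unweighted $L^2$ bound on $R$ would still
be useless, because passing from $L^2$ to $L^\infty$ costs a factor $\e^{-1}$. But the
cancellation holds point by point, so it survives multiplication by any weight in $x$. We
therefore estimate $R/\sigma$ in $L^2$, where
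\begin{equation}\label{weight}
\sigma(x)=\big(\abs{x-x_0}^2+\ell^2\big)^{1/2},\qquad x_0\in\overline\Omega,\quad
\e\le\ell\le1 .
\end{equation}
Passing from these norms to $L^\infty$ costs only $\ell/\e$. The datum $h$ contributes
$\int_{\p\Omega}\sigma^{-1}\ud s=O(\abs{\ln\e})$, and the term produced by differentiating
the weight can be absorbed once $\ell$ is a large multiple of $\e\abs{\ln\e}^2$. All
losses are thus logarithmic.

The individual tools are known. Controlling $\bar R$ by an elliptic test function goes
back to \cite{EGKM}, and the cancellation in the test function
$\zeta+\e w\cdot\nabla\zeta$ is taken from \cite{GWL2,Ou}. The passage from $L^2$ to
$L^\infty$ along characteristics is a simple case of Guo's method \cite{Guo}. The weight
\eqref{weight}, and elliptic estimates of the kind in Section \ref{sec:elliptic}, come
from the work of Natterer \cite{Na} and Nitsche \cite{Ni} on pointwise errors of finite
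elements. Well-posedness follows from Doeblin's argument for Markov chains. Our
contribution is to localize the kinetic $L^2$ estimate with this weight, and to observe
that doing so makes the boundary layer unnecessary.

\subsection{Notation and Structure}

By linearity we assume $\nm{g}_{L^\infty}+\operatorname{Lip}G\le1$. Constants $C$ then
depend only on $\Omega$, and never on $\e$, $\ell$ or $x_0$. We write
$\Lambda=\max\{1,\abs{\ln\e}\}$. The symbol $\iint$ denotes integration over
$\Omega\times\s$, and $\mathrm{d}\gamma=\abs{w\cdot\nu}\ud w\ud s$ on $\Gamma$. The norm
$\nm{\cdot}_2$ is that of $L^2(\Omega\times\s)$, also for functions of $x$ alone, and
$\nm{\cdot}_\infty$ is the essential supremum of a function over its domain. We often use
\begin{equation}\label{moments}
\int_{\s}w\ud w=0,\quad \int_{\s}w\otimes w\ud w=\pi I,\quad
\int_{\pm w\cdot\nu>0}\abs{w\cdot\nu}\ud w=2,\quad
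\int_{\pm w\cdot\nu>0}w\abs{w\cdot\nu}\ud w=\pm\frac\pi2\nu .
\end{equation}
Apart from basic facts on Sobolev spaces, the only result we quote is the classical
Theorem \ref{elliptic}.

Section \ref{sec:asymptotic} computes the error of the interior expansion, and Section
\ref{sec:elliptic} constructs the weighted test function. Section \ref{sec:remainder}
proves well-posedness and the two kinetic estimates, from which Theorem \ref{main} is
deduced in Section \ref{sec:limit}.

\section{Asymptotic Analysis}\label{sec:asymptotic}

\subsection{Interior Solution}

We use the $W^{2,p}$ theory of the Neumann problem in a bounded $C^2$ domain in the
following form; see \cite[Sections 2.3--2.4]{Gr}.

\begin{theorem}\label{elliptic}
Let $p\in\{2,4\}$, $\Phi\in L^p(\Omega)$ and $\Psi\in W^{1,p}(\Omega)$, with
$\int_\Omega\Phi\ud x=\int_{\p\Omega}\Psi\ud s$. Then the problem $\Delta\phi=\Phi$ in
$\Omega$, $\p_\nu\phi=\Psi$ on $\p\Omega$ has a solution $\phi\in W^{2,p}(\Omega)$, unique
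up to a constant, and
\[
\nm{\nabla\phi}_{W^{1,p}(\Omega)}\le
C\big(\nm{\Phi}_{L^p(\Omega)}+\nm{\Psi}_{W^{1,p}(\Omega)}\big).
\]
\end{theorem}

Take $p=4$, $\Phi=0$, and let $\Psi$ be a Lipschitz extension of $G$. Since
$W^{1,4}(\Omega)\subset C(\overline\Omega)$, the problem \eqref{limit} has a unique
solution $U_0\in C^1(\overline\Omega)\cap H^2(\Omega)$, and
\begin{equation}\label{U0}
\nm{\nabla U_0}_\infty+\nm{\nabla^2U_0}_2\le C .
\end{equation}

\subsection{Error of the Interior Expansion}

\begin{lemma}\label{expansion}
Define
\[
u_a=U_0-\e w\cdot\nabla U_0,\qquad f=(w\cdot\nabla)^2U_0,\qquad
h=g+w\cdot\nabla U_0-\frac\pi4\p_\nu U_0 .
\]
Then $\LL[u_a]=-\e^2f$ in $\Omega\times\s$ and $u_a-\pp[u_a]=\e(g-h)$ on $\Gamma^-$.
Moreover $\nm{f}_2+\nm{h}_\infty\le C$, and for almost every $x$ in $\Omega$, respectively
in $\p\Omega$,
\begin{equation}\label{cancel}
\int_{\s}f\ud w=0,\qquad\int_{\s}wf\ud w=0,\qquad
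\int_{w\cdot\nu<0}h\abs{w\cdot\nu}\ud w=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{moments}, $\bar u_a=U_0$ and $\pp[u_a]=U_0-\e\frac\pi4\p_\nu U_0$. This gives the
two equations, and the bounds follow from \eqref{U0}. The first integral in \eqref{cancel}
is $\pi\Delta U_0=0$. The second has an odd integrand. The third equals
$\pi G-\frac\pi2\p_\nu U_0-\frac\pi2\p_\nu U_0=0$.
\end{proof}

\section{Weighted Regularity of Neumann Problem}\label{sec:elliptic}

The weight \eqref{weight} satisfies $\ell\le\sigma\le C$ and $\abs{\nabla\sigma}\le1$ on
$\overline\Omega$. Recall the trace inequality
\begin{equation}\label{trace}
\int_{\p\Omega}\abs{\phi}\ud s\le C\int_\Omega\big(\abs{\phi}+\abs{\nabla\phi}\big)\ud x .
\end{equation}
Applying it to $\phi=1/\sigma$ and using polar coordinates about $x_0$, we get
\begin{equation}\label{log}
\int_{\p\Omega}\frac{\mathrm{d}s}{\sigma}\le C\int_\Omega\frac{\mathrm{d}x}{\sigma^2}
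\le C\Lambda .
\end{equation}

\begin{lemma}\label{test}
For each $\rho\in L^2(\Omega)$ there are $\zeta\in H^2(\Omega)$ and $c\in\mathbb{R}$ such
that $\Delta\zeta=\rho/\sigma^2-c$ in $\Omega$, $\p_\nu\zeta=0$ on $\p\Omega$, and
\[
\nm{\sigma\nabla^2\zeta}_2+\nm{\sigma^{1/2}\nabla\zeta}_{L^2(\p\Omega)}
\le C\Lambda\nm{\rho/\sigma}_2 .
\]
\end{lemma}

\begin{proof}
Let $c$ be the mean of $\rho/\sigma^2$ over $\Omega$, and let $\zeta$ be the solution with
mean zero given by Theorem \ref{elliptic}.

\step{Step 1: Hardy inequality.}
Fix an open disk $D\supset\overline\Omega$, and extend $\zeta$ to a function in $H^1_0(D)$
of norm at most $C\nm{\zeta}_{H^1(\Omega)}$. On $D$, the vector field
$X=(1+\ln(\sigma/\ell))(x-x_0)/\sigma^2$ satisfies
\[
\nabla\cdot X=\frac{\abs{x-x_0}^2+2\ell^2(1+\ln(\sigma/\ell))}{\sigma^4}\ge\frac1{\sigma^2},
\qquad \abs{X}\le\frac{C\Lambda}{\sigma}.
\]
Hence $\int_D\zeta^2/\sigma^2\le-2\int_D\zeta X\cdot\nabla\zeta\le
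C\Lambda\int_D\abs{\zeta/\sigma}\abs{\nabla\zeta}$, and the Cauchy--Schwarz inequality
gives
\[
\nm{\zeta/\sigma}_2\le C\Lambda\nm{\zeta}_{H^1(\Omega)} .
\]

\step{Step 2: First derivatives.}
By the Poincar\'e inequality, the equation for $\zeta$, and Step 1,
\[
\nm{\zeta}_{H^1(\Omega)}^2\le C\int_\Omega\abs{\nabla\zeta}^2\ud x
=-C\int_\Omega\frac{\zeta\rho}{\sigma^2}\ud x
\le C\Lambda\nm{\zeta}_{H^1(\Omega)}\nm{\rho/\sigma}_2 .
\]
Also $\abs{c}\le C\Lambda^{1/2}\nm{\rho/\sigma}_2$ by \eqref{log}. Therefore
\begin{equation}\label{first}
\nm{\zeta}_{H^1(\Omega)}+\nm{\sigma\Delta\zeta}_2\le C\Lambda\nm{\rho/\sigma}_2 .
\end{equation}

\step{Step 3: Second derivatives and trace.}
Let $a$ be one of the three affine functions $(x-x_0)_1$, $(x-x_0)_2$, $\ell$, whose
squares add up to $\sigma^2$. Extend $\nu$ to a Lipschitz field on $\overline\Omega$. Since
\[
\Delta(a\zeta)=a\Delta\zeta+2\nabla a\cdot\nabla\zeta,\qquad
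\p_\nu(a\zeta)=(\nu\cdot\nabla a)\zeta,
\]
Theorem \ref{elliptic} with $p=2$ yields
\[
\nm{a\nabla^2\zeta}_2\le\nm{\nabla^2(a\zeta)}_2+2\nm{\nabla\zeta}_2
\le C\big(\nm{\sigma\Delta\zeta}_2+\nm{\zeta}_{H^1(\Omega)}\big).
\]
Summing over $a$ and using \eqref{first}, we obtain the bound on $\sigma\nabla^2\zeta$.
Finally, \eqref{trace} with $\phi=\sigma\abs{\nabla\zeta}^2$ gives
$\int_{\p\Omega}\sigma\abs{\nabla\zeta}^2\ud s\le
C\big(\nm{\nabla\zeta}_2^2+\nm{\sigma\nabla^2\zeta}_2^2\big)$.
\end{proof}

\section{Remainder Estimate}\label{sec:remainder}

\subsection{Preliminaries}

If $z$ and $w\cdot\nabla z$ belong to $L^2(\Omega\times\s)$, then $z(\cdot,w)$ is
absolutely continuous on almost every chord of $\Omega$ with direction $w$. Its values at
the ends of the chords define its trace on $\Gamma$, and boundary conditions are understood
in this sense. This trace is bounded if $z$ is bounded, and it agrees with the Sobolev
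trace if $z(\cdot,w)\in H^1(\Omega)$. For two such functions with traces in
$L^2(\mathrm{d}\gamma)$, integration along chords gives Green's identity
\begin{equation}\label{green}
\iint\big(\psi\,w\cdot\nabla z+z\,w\cdot\nabla\psi\big)
=\int_\Gamma z\psi\,(w\cdot\nu)\ud w\ud s .
\end{equation}

For $(x,w)$ in $\Omega\times\s$ or in $\Gamma^+$, put
$t_b=\inf\{t>0:x-tw\notin\Omega\}$ and $x_b=x-t_bw$. For bounded $z$ and $Q$, the equation
$\e w\cdot\nabla z+z=Q$ is equivalent to the mild formulation
\begin{equation}\label{mild}
z(x,w)=\ue^{-t_b/\e}z(x_b,w)+\frac1\e\int_0^{t_b}\ue^{-t/\e}Q(x-tw,w)\ud t ,
\end{equation}
which then holds almost everywhere in $\Omega\times\s$ and on $\Gamma^+$. In polar
coordinates about $x$,
\begin{equation}\label{polar}
\frac1\e\int\!\!\int_0^{t_b}\ue^{-t/\e}\rho(x-tw)\ud t\ud w=\int_\Omega k(x-y)\rho(y)\ud y,
\qquad k(y)=\frac{\ue^{-\abs{y}/\e}}{\e\abs{y}} .
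\end{equation}
Here $w$ runs over $\s$ if $x\in\Omega$, and over $\{w\cdot\nu>0\}$ if $x\in\p\Omega$.

Since $\p\Omega\in C^2$, every boundary point is touched from inside $\Omega$ by a disk of
a fixed radius $r_0$. Thus $t_b\ge2r_0\,w\cdot\nu$ on $\Gamma^+$, and for $0<\e\le1$
\begin{equation}\label{q}
\pp[\ue^{-t_b/\e}]\le
q:=\frac12\int_{-\pi/2}^{\pi/2}\ue^{-2r_0\cos\theta}\cos\theta\ud\theta<1 .
\end{equation}
This inequality takes the place of stochastic cycles.

\subsection{Well-Posedness}

\begin{lemma}\label{wellposed}
For $0<\e\le1$, the problem \eqref{transport}, \eqref{normalization} has exactly one
bounded solution.
\end{lemma}

\begin{proof}
We solve first for $\pp[u^\e]$ and then for $\bar u^\e$.

\step{Step 1: Boundary average.}
Given $\rho\in L^\infty(\Omega)$ and $H\in L^\infty(\Gamma^-)$, consider
\[
\e w\cdot\nabla z+z=\rho\ \text{ in }\Omega\times\s,\qquad z=\pp[z]+H\ \text{ on }\Gamma^- .
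\]
For $\beta\in L^\infty(\p\Omega)$, define $z$ by \eqref{mild} with $Q=\rho$ and in-flow
value $\beta+H$. By \eqref{q}, the map $\beta\mapsto\pp[z]$ is a contraction. So the
problem has a unique bounded solution $z=S(\rho,H)$. The map $S$ is linear and
$S(1,0)=1$. Iterating from $\beta=0$ shows that $S(\rho,0)\ge0$ if $\rho\ge0$. By
\eqref{green} with $\psi=1$,
\begin{equation}\label{mass}
\iint S(\rho,H)=\iint\rho+\e\int_{\Gamma^-}H\ud\gamma .
\end{equation}

\step{Step 2: Velocity average.}
Put $T\rho=\overline{S(\rho,0)}$ and $\rho_g=\overline{S(0,\e g)}$. The bounded solutions
of \eqref{transport} are exactly the functions $u^\e=S(\rho,\e g)$ with
$\rho=T\rho+\rho_g$, and then $\bar u^\e=\rho$. Let $Y$ be the space of functions in
$L^\infty(\Omega)$ with mean zero. By \eqref{mass} and \eqref{compatibility}, we have
$TY\subset Y$ and $\rho_g\in Y$. It remains to show that $T$ is a contraction on $Y$.

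For $\rho\ge0$, \eqref{mild} and \eqref{polar} give
\[
T\rho(x)\ge\frac1{2\pi}\int_\Omega k(x-y)\rho(y)\ud y\ge c_\e\int_\Omega\rho\ud y
\]
with some $c_\e>0$. Hence the operator $T_0\rho=T\rho-c_\e\int_\Omega\rho$ preserves
positivity, so its norm on $L^\infty(\Omega)$ is $T_01=1-c_\e\abs{\Omega}<1$. On $Y$ it
coincides with $T$.
\end{proof}

\subsection{Weighted $L^2$ Estimate}

\begin{theorem}\label{L2}
There are $C_0\ge1$ and $\e_0>0$, depending only on $\Omega$, with the following property.
Let $0<\e\le\e_0$, let $f,h$ be as in Lemma \ref{expansion}, and let $R$ be a bounded
solution of
\begin{equation}\label{remainder}
\LL[R]=\e f\ \text{ in }\Omega\times\s,\qquad R=\pp[R]+h\ \text{ on }\Gamma^-,\qquad
\int_\Omega\bar R\ud x=0 .
\end{equation}
Then $\ell=C_0\e\Lambda^2$ lies in $[\e,1]$, and with this choice
$\nm{R/\sigma}_2\le C\Lambda^{3/2}$ for every $x_0\in\overline\Omega$.
\end{theorem}

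\begin{proof}
Until the last step, $\ell\in[\e,1]$ is arbitrary. Put $b=R-\pp[R]$ on all of $\Gamma$, so
that $b=h$ on $\Gamma^-$, and introduce the finite quantities
\[
A=\nm{R/\sigma}_2,\qquad N=\nm{(R-\bar R)/\sigma}_2,\qquad
B=\Big(\int_\Gamma\frac{b^2}{\sigma}\ud\gamma\Big)^{1/2}.
\]

\step{Step 1: Boundary identities.}
At almost every boundary point, the integral of $b\,(w\cdot\nu)$ vanishes over
$\{w\cdot\nu>0\}$ by the definition of $\pp$, and over $\{w\cdot\nu<0\}$ by
\eqref{cancel}. Write $R=\pp[R]+b$ and use \eqref{moments}. For any vector
$\tau\perp\nu$, we find
\begin{gather}
\int_{\s}R^2(w\cdot\nu)\ud w=\int_{\s}b^2(w\cdot\nu)\ud w,\label{b1}\\
\int_{\s}R\,(w\cdot\nu)\ud w=0,\qquad
\int_{\s}R\,(w\cdot\tau)(w\cdot\nu)\ud w=\int_{\s}b\,(w\cdot\tau)(w\cdot\nu)\ud w .
\label{b2}
\end{gather}

\step{Step 2: Energy estimate.}
Apply \eqref{green} with $z=R$ and $\psi=R/\sigma$. By \eqref{b1}, its right-hand side is
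$B^2-2\int_{\Gamma^-}h^2\sigma^{-1}\ud\gamma$. On the left, substitute
$w\cdot\nabla R=f-\e^{-1}(R-\bar R)$. Since $f$, $R-\bar R$ and $w\cdot\nabla\sigma$ all
have zero velocity average, the result can be written as
\[
B^2+\frac2\e\iint\frac{(R-\bar R)^2}{\sigma}
=2\int_{\Gamma^-}\frac{h^2}{\sigma}\ud\gamma+2\iint\frac{f(R-\bar R)}{\sigma}
-\iint\frac{R^2-\bar R^2}{\sigma^2}\,w\cdot\nabla\sigma .
\]
On the left we use $\sigma^{-1}\ge\ell\sigma^{-2}$. On the right we use \eqref{log},
$\abs{\nabla\sigma}\le1$ and $\nm{(R+\bar R)/\sigma}_2\le2A$. This gives
\[
B^2+\frac{2\ell}{\e}N^2\le C\Lambda+2N\big(\nm{f}_2+A\big)
\le C\Lambda+\frac\ell\e N^2+\frac{2\e}{\ell}\big(\nm{f}_2^2+A^2\big).
\]
As $\e\le\ell$ and $\nm{f}_2\le C$, we conclude that
\begin{equation}\label{energy}
B^2+N^2\le C\Lambda+\frac{2\e}{\ell}A^2 .
\end{equation}

\step{Step 3: Kernel estimate.}
Take $\zeta$ from Lemma \ref{test} with $\rho=\bar R$, and let
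$\psi=\zeta+\e w\cdot\nabla\zeta$. Then
\[
\psi-\bar\psi-\e w\cdot\nabla\psi=-\e^2(w\cdot\nabla)^2\zeta ,
\]
and $\iint f\psi=0$ by \eqref{cancel}. Multiplying the equation for $R$ by $\psi$ and using
\eqref{green}, we get
\[
\iint R\,(w\cdot\nabla)^2\zeta=\frac1\e\int_\Gamma R\psi\,(w\cdot\nu)\ud w\ud s
=\int_\Gamma b\,(w\cdot\nabla\zeta)(w\cdot\nu)\ud w\ud s .
\]
The second equality is \eqref{b2}, which applies because $\nabla\zeta\perp\nu$ on
$\p\Omega$. Since $\bar R$ has mean zero,
\[
\iint\bar R\,(w\cdot\nabla)^2\zeta=\pi\int_\Omega\bar R\,\Delta\zeta\ud x
=\frac12\nm{\bar R/\sigma}_2^2 .
\]
Subtract these two identities, and apply the Cauchy--Schwarz inequality and Lemma
\ref{test}:
\[
\nm{\bar R/\sigma}_2^2\le CN\nm{\sigma\nabla^2\zeta}_2
+CB\nm{\sigma^{1/2}\nabla\zeta}_{L^2(\p\Omega)}
\le C\Lambda(N+B)\nm{\bar R/\sigma}_2 .
\]
Because $A^2=N^2+\nm{\bar R/\sigma}_2^2$, there is $C_1=C_1(\Omega)\ge1$ such that
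\begin{equation}\label{kernel}
A^2\le C_1\Lambda^2(B^2+N^2).
\end{equation}

\step{Step 4: Synthesis.}
Let $C_0=4C_1$, and choose $\e_0\le1/\ue$ so that $\ell=C_0\e\Lambda^2\le1$ for all
$\e\le\e_0$. Then \eqref{energy} and \eqref{kernel} give $A^2\le C\Lambda^3+\frac12A^2$.
\end{proof}

\subsection{$L^\infty$ Estimate}

\begin{theorem}\label{Linf}
Let $0<\e\le\ell\le1$. Suppose that $z$, $F$, $H$ are bounded, $\LL[z]=F$ in
$\Omega\times\s$, and $z=\pp[z]+H$ on $\Gamma^-$. Then
\[
\nm{z}_\infty\le C\Big(\frac\ell\e\sup_{x_0\in\overline\Omega}\nm{\bar z/\sigma}_2
+\nm{F}_\infty+\nm{H}_\infty\Big).
\]
\end{theorem}

\begin{proof}
Put $M=\nm{F}_\infty+\nm{H}_\infty$ and
$J=\sup_{x_0\in\overline\Omega}\int_\Omega k(x_0-y)\abs{\bar z(y)}\ud y$.

\step{Step 1: Mild formulation.}
By \eqref{mild} with $Q=\bar z+F$,
\[
\abs{z(x,w)}\le\ue^{-t_b/\e}\nm{\pp[z]}_\infty+M
+\frac1\e\int_0^{t_b}\ue^{-t/\e}\abs{\bar z(x-tw)}\ud t .
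\]
We use this inequality three times: we apply $\pp$ to it, we average it over $\s$, and we
take its supremum. In view of \eqref{polar} and \eqref{q}, the results are
\[
\nm{\pp[z]}_\infty\le q\nm{\pp[z]}_\infty+M+J,\qquad
\nm{\bar z}_\infty\le\nm{\pp[z]}_\infty+M+J,\qquad
\nm{z}_\infty\le\nm{\pp[z]}_\infty+M+\nm{\bar z}_\infty .
\]
Since $q<1$, it follows that $\nm{z}_\infty\le C_2(M+J)$ with $C_2=C_2(\Omega)\ge1$.

\step{Step 2: Estimate of $J$.}
Let $0<\theta<1$. The region $\abs{y-x_0}<\theta\e$ contributes at most
$2\pi\theta\nm{z}_\infty$ to the integral defining $J$. Outside this region,
$\sigma(y)\le\abs{y-x_0}+\ell\le\frac{2\ell}{\theta\e}\abs{y-x_0}$, and so
\[
k(x_0-y)\,\sigma(y)\le\frac{2\ell}{\theta\e}\cdot\frac{\ue^{-\abs{y-x_0}/\e}}{\e}.
\]
The last factor has norm $\sqrt{\pi/2}$ in $L^2(\mathbb{R}^2)$. By the Cauchy--Schwarz
inequality,
\[
J\le2\pi\theta\nm{z}_\infty
+\frac{C\ell}{\theta\e}\sup_{x_0\in\overline\Omega}\nm{\bar z/\sigma}_2 .
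\]
Insert this in Step 1 with $\theta=1/(4\pi C_2)$, and absorb $\frac12\nm{z}_\infty$.
\end{proof}

\section{Diffusive Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are given by Lemma \ref{wellposed}. Let $\e\le\e_0$ and
$\ell=C_0\e\Lambda^2$ as in Theorem \ref{L2}; note that $\Lambda=\abs{\ln\e}$. The function
$R=(u^\e-u_a)/\e$ is bounded by \eqref{U0}. It solves \eqref{remainder}, by Lemma
\ref{expansion} and because $\bar u^\e$ and $U_0$ have mean zero. Hence
\[
\sup_{x_0\in\overline\Omega}\nm{\bar R/\sigma}_2\le C\Lambda^{3/2}.
\]
Now let $z=(u^\e-U_0)/\e=R-w\cdot\nabla U_0$. It satisfies
\[
\bar z=\bar R,\qquad \LL[z]=-w\cdot\nabla U_0\ \text{ in }\Omega\times\s,\qquad
z=\pp[z]+g\ \text{ on }\Gamma^- .
\]
Theorem \ref{Linf} and \eqref{U0} give
$\nm{z}_\infty\le C(\Lambda^2\Lambda^{3/2}+1)\le C\Lambda^{7/2}$, which is \eqref{rate}.
\end{proof}

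\begin{remark}
Theorem \ref{main} remains true in every bounded connected planar domain of class $C^2$.
By Sard's theorem, almost every line of a given direction crosses $\p\Omega$ transversally
and finitely often. So \eqref{green} and \eqref{mild} hold, a chord now being a component
of the intersection of a line with $\Omega$. In \eqref{polar}, $\Omega$ must be replaced by
the part of $\Omega$ visible from $x$. This affects only the lower bound for $T$ in Lemma
\ref{wellposed}, which is recovered as follows.

Each point of $\Omega$ lies in a disk of radius $r_0$ contained in $\Omega$. By compactness
and connectedness, there are open disks $D_1,\dots,D_n\subset\Omega$, with connected union,
such that every disk of radius $r_0$ in $\Omega$ contains one of them. Each point of
$\Omega$ then sees the whole of some $D_j$. Hence there is $c_\e>0$ such that, for
$\rho\ge0$,
\[
\max_j\int_{D_j}T\rho\ge c_\e\int_\Omega\rho,\qquad
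\int_{D_j}T\rho\ge c_\e\int_{D_i}\rho\ \text{ if }D_i\cap D_j\ne\emptyset,\qquad
T\rho\ge c_\e\min_j\int_{D_j}\rho .
\]
It follows that $T^{n+1}\rho\ge c_\e^{n+1}\int_\Omega\rho$. As before, $T^{n+1}$ is a
contraction on $Y$, so $I-T$ is invertible on $Y$.
\end{remark}

\end{document}
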